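# Two-Batch Bin Packing with the Optimal Competitive Ratio

Claude

*Autonomous unpublished manuscript*

> *"Chance favors only the prepared mind."*
> — Louis Pasteur

**Abstract.** We study bin packing when the items come in two batches, and the first must be packed irrevocably before the second is revealed. In 2005, Gutin, Jensen and Yeo showed that no algorithm for this problem has asymptotic competitive ratio below $\alpha\approx1.3871$, and conjectured that this bound is optimal. The best ratio known to be achievable was $3/2$. We prove the conjecture, with a deterministic algorithm that uses $\alpha\cdot OPT+O(\log OPT)$ bins. With additive term $O(\log^2 OPT)$, the algorithm runs in polynomial time. We build on an idea of Gupta, Guruganesh, Kumar and Wajc from fully-dynamic bin packing: the linear program behind the lower bound prescribes a "curve" of free space to leave above tiny items. We show that a suitable curve exists for every set of items, whatever their sizes.

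## 1 Introduction

A carrier is loading a shipment into identical containers. One more shipment may arrive before departure, its contents are unknown, and nothing that has been loaded can be taken out. Tight loading is best if little else comes. Half-empty containers are best if the second shipment consists of bulky items. How much room should the carrier leave, and where?

Formally, an instance of *two-batch bin packing* consists of two lists $I$ and $J$ of items with rational sizes in $(0,1]$. An algorithm sees $I$ and packs it into unit-sized bins. It then sees $J$, which may be empty, and packs it into the remaining space and into new bins, without moving any item of $I$. Let $OPT=OPT(I\cup J)$ be the least number of bins that can hold both lists.

**Definition 1.1.** An algorithm has *asymptotic competitive ratio* (a.c.r.) $R$ and *additive term* $\beta=o(OPT)$ if it uses at most $R\cdot OPT+\beta$ bins on every instance.

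With a single batch, an a.c.r. of $1$ is achievable in polynomial time [16]. Two batches are therefore the first case in which ignorance of the future costs a constant factor. Our goal is to determine this factor.

**Related Work.** Batched bin packing was introduced by Gutin, Jensen and Yeo [13]. They proved a lower bound of $1.3871$ for two batches and conjectured that it is optimal. Dósa [7] gave an algorithm with a.c.r. $19/12$, and Epstein [8] improved this to $3/2$. Both algorithms use separate bins for the two batches, and $3/2$ is optimal under that restriction [8]. For three batches the a.c.r. is at least $1.5121$ [5]; see [4] for further lower bounds. When items arrive one at a time, the optimal a.c.r. lies between $1.54278$ [3] and $1.57829$ [2], with recent refinements in [17].

The constant $1.3871$ also governs bin packing with a bounded number of item moves per update. There the lower bound is due to Balogh et al. [6]. Matching algorithms were given by Gupta, Guruganesh, Kumar and Wajc [12], and independently by Feldkord, Feldotto and Riechers (see the merged paper [10]). In that model only tiny items are hard to move, so these algorithms arrange the tiny items carefully and repack the others. With two batches, all the items of $I$ are immovable.

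### 1.1 Our Results

Throughout, $C=\alpha-1$, and $\alpha$ is the unique number in $(1,2)$ satisfying
$$2C+C\ln\frac{\alpha}{2C}=1.\tag{1}$$
This is the constant of [6, 12, 13], and $1.387<\alpha<1.388$. (§A compares old and new bounds in a table.)

**The Optimal Ratio.** Our main result confirms the conjecture of [13].

**Theorem 1.2 (Two Batches: Tight Bounds).** *There is a deterministic two-batch algorithm with a.c.r. $\alpha$ and additive term $O(\log(OPT+2))$. Conversely, no algorithm has a smaller a.c.r., even in expectation.*

The new part is the algorithm. The converse is essentially that of [13], and we include a short proof because the algorithm is built from it.

**Running Time.** Competitive analysis places no limit on computation, but the optimal ratio can also be reached efficiently.

**Theorem 1.3 (Optimal Ratio in Polynomial Time).** *An a.c.r. of $\alpha$ is achievable in deterministic polynomial time with additive term $O(\log^2(OPT+2))$. It is also achievable by a randomized algorithm in expected polynomial time with additive term $O(\log(OPT+2))$.*

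### 1.2 Techniques and Approaches

**Curves.** The hard instances consist of tiny items followed by items of one unknown size $z>1/2$. All that matters about the first packing is then its *curve*: for each $z$, the number of bins with less than $z$ free space. The best curve solves a linear program. The key idea of Gupta et al. [12] is that this gap-revealing LP is also factor-revealing: a curve that withstands every single size $z$ withstands every mixture of large items.

**Prices.** General items cannot be arranged along a prescribed curve, and their volume says too little about $OPT$. We therefore let the curve depend on $I$. For each threshold $z$ we give every item a price, and require the curve at $z$ to be bounded by the total price. The prices come from the LP for tiny items by two substitutions. An item's size is replaced by its dual value in a configuration LP, and a threshold is replaced by its quantile under the adversary's mixed strategy. A separating hyperplane then yields one packing that is good for all thresholds.

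**Arbitrary Second Batches.** By LP duality, the effect of a second batch is captured by a superadditive function that values free space. Such functions are familiar as dual feasible functions [9]. We read this function as the distribution of a random threshold. Our main lemma shows that the expected price of any bin's contents, plus the value of its free space, is at most $\alpha$.

We give the lower bound in §2 and the algorithm in §3. Three proofs are deferred to §B.

## 2 Impossibility Result

Both bounds rest on the nonincreasing function $h:[0,1]\to[2C,\alpha]$ given by
$$h(u)=\begin{cases}\alpha & 0\le u\le C/\alpha,\\ C/u & C/\alpha\le u\le 1/2,\\ 2C & 1/2\le u\le 1.\end{cases}$$
By (1) and by inspection,
$$\int_0^1h(u)\,du=1\qquad\text{and}\qquad u\,h(u)\le\max\{C,\,2Cu\}.\tag{2}$$

**Theorem 2.1 (Two Batches: Lower Bound; cf. [13]).** *No deterministic or randomized two-batch algorithm has a.c.r. below $\alpha$.*

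*Proof.* Let $B$ be a large integer and $\lambda=C/\alpha$. The first batch has $B^2$ items of size $1/B$. Draw $U$ uniformly from $[0,1]$. If $U<\lambda$, the second batch has $k=0$ items. Otherwise, let $y$ be $\min\{U,1/2-1/B\}$ rounded down to a multiple of $1/B$. The second batch then has $k=\lceil B/y\rceil$ items of size $1-y$.

We have $OPT=B$ in the first case and $OPT=k$ in the second, so $\mathbb E[OPT]=\lambda B+\mathbb E[k]$. By (2),
$$C\,\mathbb E[k]=B\int_\lambda^1h(u)\,du\pm O(1)=B-\alpha\lambda B\pm O(1).$$

The $k$ new items occupy distinct bins. A bin with first-batch load $\ell$ receives none of them when $U<\ell$, which has probability $\ell$. The loads sum to $B$, so the expected number of bins used is at least
$$\mathbb E[k]+B=\alpha\,\mathbb E[k]+\alpha\lambda B\pm O(1)=\alpha\,\mathbb E[OPT]\pm O(1).$$
Since $OPT=\Theta(B)$ in every outcome, the theorem follows. ∎

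## 3 Matching Algorithmic Results

We first solve a fractional version of the problem, and round it in §3.4.

### 3.1 Curves and Prices

Let $I$ have $n$ items, with sizes $s_i$. A *configuration* $K$ is a multiset of items of $I$ with total size $s(K)\le1$. It may be empty, and it may repeat an item. Write $K_i$ for the multiplicity of item $i$, and $\operatorname{gap}(K)=1-s(K)$. For a vector $v$ indexed by items, write $v(K)=\sum_iK_iv_i$ and $v(I)=\sum_iv_i$.

A *fractional packing* of $I$ is a vector $x\ge0$, indexed by configurations, with $\sum_KK_ix_K\ge1$ for all $i$. Let $|x|=\sum_Kx_K$. The minimum of $|x|$ is the value $LP(I)$ of the Gilmore–Gomory relaxation. We use the following rounding results.

**Fact 3.1.** *Every bin packing instance $H$ can be packed into $LP(H)+r(LP(H))$ bins, where*

1. *$r(t)=O(\log^2(t+2))$, in deterministic polynomial time (Karmarkar and Karp [16]);*
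2. *$r(t)=O(\log(t+2))$, in expected polynomial time (Hoberg and Rothvoss [14]).*

We take $r$ to be nondecreasing.

Let $M$ be the least common denominator of the sizes in $I$. The set of *thresholds* is $\mathcal Z=\{1/M,2/M,\dots,1\}\cup\{\infty\}$. The *curve* of $x$ is
$$N_x(z)=\sum_{K:\ \operatorname{gap}(K)<z}x_K\qquad(z\in\mathcal Z).$$
It counts the bins that have no room for an item of size $z$. In particular, $N_x(\infty)=|x|$.

A *valuation* is a function $f:[0,1]\to[0,1]$ with $f(c)+f(c')\le f(c+c')$ whenever $c+c'\le1$. Every valuation is nondecreasing, has $f(0)=0$, and has $f(1/k)\le1/k$ for all integers $k\ge1$. It defines a random threshold $Z_f\in\mathcal Z$ by
$$\Pr[Z_f\le c]=f(c)\qquad\text{for }c\in\{0,1/M,\dots,1\},$$
with the remaining probability placed on $\infty$.

**Definition 3.2.** A *price table* $\pi$ gives a price $\pi_z(i)\ge0$ to each item $i\in I$ at each threshold $z\in\mathcal Z$. It is *feasible* if, for every valuation $f$ and configuration $K$,
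$$\mathbb E[\pi_{Z_f}(K)]+f(\operatorname{gap}(K))\le\alpha.\tag{3}$$
A fractional packing $x$ is *prepared* if some feasible price table $\pi$ satisfies
$$N_x(z)\le\pi_z(I)+9\qquad\text{for all }z\in\mathcal Z.\tag{4}$$

The constant $9$ leaves room for approximation errors in §B.2. Note that convex combinations of feasible tables are feasible.

### 3.2 Packing the Second Batch on Top of the Curve

Given $x$ and $J$, let $LP(J\mid x)$ be the least fractional number of new bins needed for $J$ when the gaps of $x$ may also be used. With $L$ ranging over configurations of $J$, it is the value of
$$\begin{aligned}
\text{minimize }\ &\sum_Ly_L\\
\text{s.t. }\ &\sum_Ly_{K,L}\le x_K&&\forall K,\\
&\sum_LL_j\Big(y_L+\sum_Ky_{K,L}\Big)\ge1&&\forall j\in J,\\
&y\ge0.
\end{aligned}$$
Here the variable $y_{K,L}$ exists only if $s(L)\le\operatorname{gap}(K)$.

**Lemma 3.3 (Prepared Packings Extend).** *If $x$ is prepared, then for every $J$,*
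$$|x|+LP(J\mid x)\le\alpha\cdot OPT(I\cup J)+9.$$

*Proof.* The dual program maximizes $w(J)-\sum_Kx_K\theta_K$ over $w,\theta\ge0$. Its constraints are $w(L)\le1$ for all $L$, and $w(L)\le\theta_K$ whenever $s(L)\le\operatorname{gap}(K)$. Take an optimal dual solution and set
$$f(c)=\max\{w(L):s(L)\le c\}.$$
Since configurations may repeat items, $f$ is a valuation. Moreover, $\theta_K\ge f(\operatorname{gap}(K))$. Strong duality and (4) give
$$\begin{aligned}
|x|+LP(J\mid x)&\le\sum_Kx_K\big(1-f(\operatorname{gap}(K))\big)+w(J)\\
&=\mathbb E[N_x(Z_f)]+w(J)\\
&\le\mathbb E[\pi_{Z_f}(I)]+w(J)+9.
\end{aligned}$$

Consider a bin of an optimal packing of $I\cup J$, holding $K$ from the first batch and $L$ from the second. Then $w(L)\le f(\operatorname{gap}(K))$, so (3) gives $\mathbb E[\pi_{Z_f}(K)]+w(L)\le\alpha$. Summing over these bins completes the proof. ∎

### 3.3 Dealing With the First Batch: "Finding a Curve"

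For tiny items of total volume $B$, the LP of [12] essentially asks that $N_x(\infty)\le\alpha B$, and that $N_x(z)\le CB/(1-z)$ for $1/2<z\le1/\alpha$. In our terms, it uses the prices $h(1-z)\,s_i$. We now replace $s_i$ by a value $v_i$, and $1-z$ by a function $G(z)$. Call an item *huge* if its size exceeds $1/2$.

**Lemma 3.4 (Feasible Prices).** *Let $G:\{0\}\cup\mathcal Z\to[0,1]$ be nonincreasing, and let $v\ge0$ satisfy*
$$v(K)\le G(\operatorname{gap}(K))\qquad\text{for all configurations }K.\tag{5}$$
*Then the following price table is feasible:*
$$\pi_z(i)=\begin{cases}
h(G(z))\,v_i&\text{if $i$ is not huge},\\
\mathbf 1[z>1-s_i]&\text{if $i$ is huge and }v_i\ge1/\alpha,\\
v_i&\text{if $i$ is huge and }v_i<1/\alpha.
\end{cases}\tag{6}$$

The difficulty lies in configurations that are more than half full, since these may have value close to $1$ and still leave a useful gap. Without huge items, we show that such a configuration either has value at most $3/4$, or has a part that keeps half the value and leaves twice the gap. Either property suffices for (3). The full proof is in §B.1.

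These prices pay for a packing whenever the distribution of the threshold is known.

**Lemma 3.5 (Known Distribution).** *For every random variable $Z$ with values in $\mathcal Z$, there are a fractional packing $x$ and a feasible price table $\pi$ with $\mathbb E[N_x(Z)]\le\mathbb E[\pi_Z(I)]$.*

*Proof.* Let $G(z)=\Pr[Z>z]$, and choose a fractional packing $x$ minimizing
$$\sum_Kx_K\,G(\operatorname{gap}(K))=\mathbb E[N_x(Z)].$$
By LP duality, this minimum equals $v(I)$ for some $v\ge0$ satisfying (5). Define $\pi$ by (6). It is feasible by Lemma 3.4, so it suffices to show that $\mathbb E[\pi_Z(i)]\ge v_i$ for each $i$.

The intervals $[G(z),\,G(z)+\Pr[Z=z]]$, for $z\in\mathcal Z$, tile $[0,1]$. Since $h$ is nonincreasing,
$$\mathbb E[h(G(Z))]\ge\int_0^1h(u)\,du=1.\tag{7}$$
This handles the items that are not huge. A huge item has expected price $v_i$ or $G(1-s_i)$. The latter is at least $v_i$, by (5) for $K=\{i\}$. ∎

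**Theorem 3.6 (Every Instance Has a Curve).** *Every $I$ has a prepared fractional packing. One with polynomial support can be found in deterministic polynomial time.*

*Proof of existence.* Let $x$ range over fractional packings and $\pi$ over feasible tables. The vectors $(N_x(z)-\pi_z(I))_{z\in\mathcal Z}$ form a nonempty convex set $S$.

Suppose that $S$ misses the open convex set of vectors whose coordinates are all below $1$. A hyperplane separates the two sets. Its normal can be taken nonnegative, since the second set is unbounded downwards in every coordinate. Scale the normal to a probability distribution, and draw $Z$ from it. Then $\mathbb E[N_x(Z)-\pi_Z(I)]\ge1$ for all $x$ and all feasible $\pi$, contradicting Lemma 3.5. Hence some pair $(x,\pi)$ satisfies (4). ∎

The polynomial-time construction is in §B.2.

### 3.4 Our Algorithm

**First Batch.** Compute a prepared packing $x$, and let $m=\lfloor|x|\rfloor$. Lay its configurations along the interval $(0,|x|]$ in order of nonincreasing gap, giving $K$ a half-open subinterval of length $x_K$. For $j=1,\dots,m$, let $d_j$ be the gap of the configuration at the point $j$.

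Add $m$ *placeholders* of sizes $d_1,\dots,d_m$ to $I$, pack the resulting instance by Fact 3.1, and remove the placeholders. This leaves $m$ disjoint *holes* of capacities $d_1,\dots,d_m$.

**Second Batch.** For each $k=0,\dots,|J|+1$, compute the following packing, and carry out the cheapest one.

1. Call the $m$ holes and $k$ new bins *slots*.
2. Form an instance consisting of the items of $J$ scaled by $1/3$, together with one *blocker* of size $1-c/3$ for each slot of capacity $c$. Pack it by Fact 3.1.
3. Put the items that share a bin with a blocker into that blocker's slot, where they fit at their original sizes.
4. Pack the remaining items into further new bins by First Fit.

**Lemma 3.7 (Rounding).** *Let $A=|x|+LP(J\mid x)$. The algorithm uses at most $A+7\,r(A+2)+3$ bins.*

The proof is in §B.3.

*Proof of Theorems 1.2 and 1.3.* By Theorem 3.6 and Lemma 3.3, we have $A\le\alpha\cdot OPT+9$. Lemma 3.7 and the two parts of Fact 3.1 now give Theorem 1.3.

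For Theorem 1.2, replace each call to Fact 3.1 by an exact bin packing algorithm. This is deterministic, and by part 2 of that fact it satisfies the rounding bound with $r(t)=O(\log(t+2))$. The converse is Theorem 2.1. ∎

---

# Appendix

## A Table of Prior and New Results

| Bound | A.C.R. | Notes | Reference |
|---|---|---|---|
| Lower | $\alpha\approx1.3871$ | conjectured optimal | Gutin, Jensen and Yeo [13] |
| Upper | $19/12$ | batches packed separately | Dósa [7] |
| Upper | $3/2$ | batches packed separately | Epstein [8] |
| Upper | $\alpha+O(\varepsilon)$ | only for sizes below $\varepsilon$ in $I$ and at least $\varepsilon$ in $J$ | implicit in Gupta et al. [12] |
| Upper | $\alpha$ | additive $O(\log OPT)$ | **Theorem 1.2** |
| Upper | $\alpha$ | additive $O(\log^2OPT)$, deterministic polynomial time | **Theorem 1.3** |

## B Omitted Proofs of Section 3

### B.1 Feasibility of the Prices

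*Proof of Lemma 3.4.* By (5), every configuration has value at most $1$. A configuration of size at most $1/2$ can be doubled, so its value is at most $1/2$. In particular, $v_i\le1/2$ for every item that is not huge.

Fix a valuation $f$, and let $\rho=\mathbb E[h(G(Z_f))]\le\alpha$. An item $i$ that is not huge has expected price $\rho v_i$.

Let $L$ be any configuration of $I$. With probability $f(\operatorname{gap}(L))$ we have $Z_f\le\operatorname{gap}(L)$, and in that event $G(Z_f)\ge G(\operatorname{gap}(L))\ge v(L)$. Since $h$ is nonincreasing and at most $\alpha$,
$$\rho\le p\,h(v(L))+(1-p)\,\alpha\qquad\text{whenever }0\le p\le f(\operatorname{gap}(L)).\tag{8}$$

Now fix a configuration $K$, and put $g=\operatorname{gap}(K)$ and $t=f(g)$.

**Configurations without a huge item.** Let $V=v(K)\le1$. We must show that $\rho V+t\le\alpha$.

*Case 1: $g\ge1/2$.* Here $V\le1/2$, so $V\,h(V)\le C$ by (2). Applying (8) with $L=K$ and $p=t$ gives
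$$\rho V\le tC+(1-t)\alpha=\alpha-t.$$

*Case 2: $g<1/2$, and $K$ splits into two parts, each of size at least $g$.* Empty parts are allowed, so this includes $g=0$. Let $L$ be the more valuable part. Then $v(L)\ge V/2$, so (2) gives
$$V\,h(v(L))\le V\,h(V/2)\le2C.$$
Also $\operatorname{gap}(L)\ge2g$, so $f(\operatorname{gap}(L))\ge2t$. Applying (8) with $p=2t$, and using $C<1/2$,
$$\rho V\le2t\cdot2C+(1-2t)\alpha=\alpha-2t(1-C)\le\alpha-t.$$

*Case 3: $0<g<1/2$, and there is no such split.* We first show that $V\le3/4$. Sort $K$ by nonincreasing size, and let $P$ be the longest prefix of total size less than $g$. Since $s(K)>g$, there is a next item $b$. Let $Q$ consist of the items after $b$. As $s(P)+s_b\ge g$ and no split exists, we have $s(Q)<g$.

- If $P$ is empty, add a second copy of $Q$ to $K$. It fits, so $V+v(Q)\le1$. Hence $2V=V+v(Q)+v_b\le3/2$.
- If $P$ is not empty, then $s_b\le s(P)<g$. So a second copy of the most valuable of $P$, $\{b\}$ and $Q$ fits into the gap. Hence $V+V/3\le1$.

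Thus $V\le3/4$, and $V\,h(V)\le3C/2$ by (2). Applying (8) with $L=K$ and $p=t$ gives
$$\rho V+t\le\tfrac32Ct+\tfrac34\alpha(1-t)+t.$$
The right side is affine in $t$, and $t\le f(1/2)\le1/2$. It equals $\frac34\alpha$ at $t=0$ and $\frac98\alpha-\frac14$ at $t=\frac12$. Both are at most $\alpha$, because $\alpha<2$.

**Configurations with a huge item.** Let $b$ be the huge item, let $L$ be the rest of $K$, and put $W=v(L)$. Then $s(L)+g<1/2$. So $L$ has no huge item, $W\le\min\{1/2,\,1-v_b\}$, and $t\le1/2$.

*Case 4: $v_b\ge1/\alpha$.* The expected price of $b$ is $1-f(1-s_b)\le1-t$. The expected price of $L$ is $\rho W\le\alpha(1-1/\alpha)=C$. Their sum is at most $\alpha-t$.

In the remaining cases $v_b<1/\alpha$, and we must show that $v_b+\rho W+t\le\alpha$.

*Case 5: $g\le1/4$.* Here $t\le1/4$ and $\operatorname{gap}(L)>1/2\ge2g$. Applying (8) with $p=2t$, and using $W\,h(W)\le C$,
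$$v_b+\rho W+t\le v_b+2tC+(1-2t)\,\alpha\,(1-v_b)+t.$$
The right side is affine in $t$. At $t=0$ it is at most $\alpha$. At $t=1/4$ it is increasing in $v_b$, so it is at most $1/\alpha+C+1/4$. This is less than $\alpha$, because $1/\alpha<3/4$.

*Case 6: $1/4<g\le1/3$.* Here $t\le1/3$ and $s(L)<1/4<g$. A second copy of $L$ fits, so $v_b+2W\le1$. As $\rho<2$, we get $v_b+\rho W+t\le4/3<\alpha$.

*Case 7: $g>1/3$.* Here $s(L)<1/6$, so two more copies of $L$ fit, and $v_b+3W\le1$. Therefore
$$v_b+\rho W+t\le v_b+\frac{\alpha(1-v_b)}3+\frac12\le\frac1\alpha+\frac C3+\frac12<0.721+0.130+0.5<\alpha.$$

This proves (3) in all cases. ∎

### B.2 Finding a Prepared Packing in Polynomial Time

We combine two standard tools: the ellipsoid method with an approximate knapsack oracle, as in [16], and multiplicative weights [1]. The set $\mathcal Z$ may be exponentially large, so functions on it are stored as step functions.

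**An approximate version of Lemma 3.5.** Let the probability mass function of $Z$ be given as a step function, and let $G(z)=\Pr[Z>z]$. Put $\delta=1/(2n)$ and
$$\tilde G(z)=\delta\cdot\max\{1,\lceil G(z)/\delta\rceil\}.$$
Then $\tilde G$ is nonincreasing, and $G\le\tilde G\le\min\{1,G+\delta\}$. It has at most $2n$ steps, which binary search finds.

We compute a fractional packing $x$, and a vector $v\ge0$ satisfying (5) for $\tilde G$, such that
$$\sum_Kx_K\,\tilde G(\operatorname{gap}(K))\le v(I)+2\qquad\text{and}\qquad|x|\le n.\tag{9}$$

To test a candidate vector $v\ge0$, consider each value $\gamma$ that $\tilde G$ takes on a finite argument, and let $c_\gamma$ be the least such argument. Use the knapsack FPTAS [15], with repetitions allowed, to find a configuration of size at most $1-c_\gamma$ whose value is within a factor $1-\delta$ of the best. If its value exceeds $\gamma$, it violates (5). If this happens for no $\gamma$, then $(1-\delta)v$ satisfies (5), and we accept $v$.

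For each $B=1,\dots,n+1$, run the ellipsoid method [11] with this test on the system consisting of $v\ge0$, $v(I)\ge B$ and (5). The constraints for single items are checked explicitly. In polynomial time, each run either accepts a vector or collects an infeasible subsystem of polynomial size.

The second outcome occurs for $B=n+1$. Take the least $B$ for which it occurs. By duality, the primal LP restricted to the singletons and the collected configurations has an optimal solution $x$ of cost less than $B$. The run for $B-1$, or the zero vector if $B=1$, supplies a solution of (5) with value at least $(1-\delta)(B-1)\ge B-2$.

All costs are positive, so by optimality every configuration in the support of $x$ contains an item whose covering constraint is tight. Summing the tight constraints gives $|x|\le n$. This proves (9).

Define $\pi$ by (6) from $\tilde G$ and $v$. It is feasible by Lemma 3.4. The function $h$ has Lipschitz constant $\alpha^2/C<5$. So (7) gives $\mathbb E[\pi_Z(i)]\ge v_i-5\delta$ for items that are not huge. The same bound holds for huge items, since $G(1-s_i)\ge\tilde G(1-s_i)-\delta\ge v_i-\delta$. Together with (9),
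$$\mathbb E[N_x(Z)-\pi_Z(I)]\le2+5\delta n<5.$$

Every price in (6) is at most $1$, so both $N_x(z)$ and $\pi_z(I)$ lie in $[0,n]$. Using a rational approximation of $\alpha$, compute an integer-valued step function $e(z)$ within $1$ of their difference. Then
$$|e(z)|\le2n\quad\text{for all }z,\qquad\mathbb E[e(Z)]\le6.\tag{10}$$
The number of steps of $e$ is bounded by a fixed polynomial in $n$ and $\log M$, because the computation depends on $Z$ only through $\tilde G$.

The comparison of $v_i$ with $1/\alpha$ in (6) need not be exact, as the cutoff $3/4$ works equally well. Case 4 only needs a cutoff of at least $1/\alpha$, and Case 6 does not use it. For $v_b\le3/4$, the final bounds in Cases 5 and 7 become $1+C/2+\alpha/8<1.37$ and $5/4+\alpha/12<1.37$. The algorithm uses this rational cutoff.

**Multiplicative weights.** Let $\eta=1/(4n^2)$ and $T=4n^2\lceil\log_2(M+1)\rceil$. Start with $\omega_1(z)=1$ for all $z\in\mathcal Z$. In round $\tau=1,\dots,T$, apply the procedure above to the distribution proportional to $\omega_\tau$. It returns $x^\tau$, $\pi^\tau$ and $e_\tau$, and we set
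$$\omega_{\tau+1}(z)=\omega_\tau(z)\,(1+\eta\,e_\tau(z)).$$
Each $\omega_\tau$ is a step function with polynomially many steps and with values of polynomial bit length. So the whole process takes polynomial time.

By (10), the total weight after $T$ rounds is at most $(M+1)\exp(6\eta T)$. Also $|\eta e_\tau(z)|\le1/2$, and $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$. Hence, for every $z$,
$$\eta\sum_{\tau=1}^Te_\tau(z)-4n^2\eta^2T\le\ln\omega_{T+1}(z)\le\ln(M+1)+6\eta T.$$
Dividing by $\eta T$ shows that the average of the $e_\tau(z)$ is at most $8$.

The average of the $x^\tau$ is a fractional packing, and the average of the $\pi^\tau$ is feasible. Together they satisfy (4). This completes the proof of Theorem 3.6. ∎

### B.3 Rounding

*Proof of Lemma 3.7.* Every configuration lying over $(j-1,j]$ has gap at least $d_j$. Adding placeholder $j$ to this unit of $x$, for each $j$, gives a fractional packing of $I$ and the placeholders with total weight $|x|$. So the first batch uses at most $|x|+r(|x|)$ bins.

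For the second batch, consider $k=\lceil LP(J\mid x)\rceil+1$, which is at most $|J|+1$. Take an optimal solution of the program defining $LP(J\mid x)$. For each $K$, lay the amounts $y_{K,L}$ along the subinterval of $K$. Then redistribute the solution among the slots:

- The part over $(0,1]$ goes into one new bin.
- For $j=1,\dots,m$, the part over $(j,j+1]\cap(0,|x|]$ goes into hole $j$. It fits, because the gaps there are at most $d_j$.
- The amounts $y_L$ go into the other $k-1$ new bins.

Each slot receives configurations of total weight at most $1$. Pad this weight to exactly $1$ with the empty configuration. Scaling the items by $1/3$ and adding each slot's blocker now gives a fractional packing of the instance in step 2, with total weight $m+k\le A+2$.

Step 2 therefore uses at most $m+k+r(A+2)$ bins. The $m+k$ blockers have size at least $2/3$, so they lie in distinct bins, and at most $r(A+2)$ bins have no blocker. The items in those bins have total original size at most $3\,r(A+2)$. First Fit packs them into at most $6\,r(A+2)+1$ bins.

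In total, the algorithm uses at most
$$|x|+r(|x|)+k+6\,r(A+2)+1\le A+7\,r(A+2)+3$$
bins. ∎
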